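\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\FQSym{{\bf FQSym}}
\def\WQSym{{\bf WQSym}}
\def\PQSym{{\bf PQSym}}
\def\F{{\bf F}}
\def\G{{\bf G}}
\def\N{{\bf N}}
\def\B{{\bf B}}
\def\V{{\bf V}}
\def\a{{\bf a}}
\def\b{{\bf b}}
\def\c{{\bf c}}
\def\ZZ{{\mathbb Z}}
\def\SG{{\mathfrak S}}
\def\Irr{{\mathcal C}}
\def\SP{{\mathcal V}}
\def\Red{{\mathcal R}}
\def\PF{{\rm PF}}
\def\Std{{\rm Std}}
\def\Park{{\rm Park}}
\def\sh{{\rm sh}}
\def\id{{\rm id}}
\def\infl#1#2{#1[\![#2]\!]}

\title[An explicit self-duality for parking functions]
{An explicit self-duality for the Hopf algebra\\ of parking functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

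\begin{abstract}
Novelli and Thibon proved that the Hopf algebra $\PQSym$ of parking
functions is bidendriform, hence self-dual, and left open the problem of
writing down an isomorphism with its dual. We solve this problem over the
integers.
We extend the bidendriform structure to a family of products and coproducts
indexed by all permutations, and construct a basis in which $\PQSym$, with
all these operations, becomes an algebra of colored permutations.
This basis and its dual are given by explicit signed sums.
Self-duality then reduces to an involution on parking functions which
extends the inversion of permutations. The resulting scalar product is
symmetric, unimodular and bidendriform, and it remains unimodular on every
Hopf subalgebra spanned by a set of parking functions.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Self-duality is a frequent feature of combinatorial Hopf algebras, and in
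the classical cases it comes with a formula. Symmetric functions have the
Hall scalar product. For the algebra $\FQSym$ of permutations \cite{MR,DHT},
the isomorphism with the dual is the map $\sigma\mapsto\sigma^{-1}$.

For larger algebras, self-duality is usually obtained from a rigidity
theorem. This is how Novelli and Thibon \cite{NT} treated the algebra
$\PQSym$ of parking functions. Their main structure theorem states that it
is a bidendriform bialgebra, so that, by the results of Foissy \cite{Foi1},
it is free, cofree and self-dual. The argument compares the dimensions of
two spaces of totally primitive elements and does not single out a map
between them. They point out that no explicit isomorphism
$\PQSym\to\PQSym^*$ is known, and give a formula only on the subalgebra
$\FQSym$.

Later work has given further existence results. Foissy \cite{Foi4} showed
that a graded connected free and cofree Hopf algebra over a field of
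characteristic other than $2$ has a nondegenerate symmetric Hopf pairing,
which is built by choosing complements in each degree.
Rigidity also shows that $\PQSym$ is isomorphic to the algebra of ordered
forests \cite{Foi3}, whose natural pairing is however degenerate, and to the
algebra of parking functions of Bergeron, Gonz\'alez D'Le\'on, Li, Pang and
Vargas \cite{BGLPV}. The refinement conjectured in \cite{NT}, freeness as a
dendriform trialgebra, was disproved by Vong \cite{Vong}.

The closest explicit results concern the smaller algebra $\WQSym$ of packed
words. Vargas \cite{Var} found a Hopf isomorphism with its dual, and
Mlodecki \cite{Ml1,Ml2} found a bidendriform one, together with bases of
totally primitive elements, by means of biplane forests.
Both papers of Mlodecki raise the case of parking functions, which as far as
we know has remained open.

We settle it here, as a consequence of a stronger structure theorem.
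The two half-products and the two half-coproducts of $\PQSym$ are the
cases $\sigma=12$ and $\sigma=21$ of operations $\mu_\sigma$ and
$\Delta_\sigma$ defined for every permutation $\sigma$.
Our main result (Theorem~\ref{th-main}) is an explicit isomorphism over
$\ZZ$, commuting with all these operations, between $\PQSym$ and an algebra
of colored permutations. The colors are the parking functions that cannot be
obtained by substituting shorter ones into a permutation.

Inverting colored permutations then gives an explicit bidendriform
isomorphism $\PQSym\to\PQSym^*$ (Theorem~\ref{th-dual}). It extends the
partial formula of \cite{NT}, and it is valid over every commutative ring.
The associated scalar product makes every Hopf subalgebra spanned by parking
functions self-dual, packed words being one instance. We also obtain bases
of the totally primitive elements.
Over a field, the mere existence of a bidendriform isomorphism with colored
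permutations would follow from \cite{Foi1} and the enumeration
(\ref{eq-series}) below. The formulas, their integrality and their
compatibility with the higher operations require a different argument, and
our proofs use no rigidity theorem.

Several ingredients come from elsewhere. Algebras of colored permutations
and their self-duality are well known \cite{NTlev,BH}. Substitution into a
permutation is the inflation familiar from pattern avoidance \cite{AA}.
The $\mu_\sigma$ are shifted versions of iterated half-shuffles, that is, of
the operations of the Zinbiel operad \cite{Lod1}.
Our projectors are modeled on the idempotents used by Loday and Ronco for
infinitesimal bialgebras \cite{LR} and by Loday for generalized bialgebras
\cite{Lod2}.

\smallskip
After the preliminaries, Section~\ref{sec-op} introduces the operations and
the encoding of parking functions by colored permutations.
The structure theorem is proved in Section~\ref{sec-main}.
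Section~\ref{sec-dual} derives the self-duality and its consequences.
The Appendix contains the proof of three elementary properties of
parkization.

\section{Preliminaries}

\subsection{Notations}

All modules and tensor products are over $\ZZ$. Our bases and isomorphisms
pass to any commutative ring by extension of scalars.

Words are written on the positive integers. We denote by $|w|$ the length of
$w$, by $w|_T$ its subword on a set $T$ of positions, and by $w[s]$ the
result of adding $s$ to each letter. The permutation $\Std(w)$ records the
ranks of the letters of $w$, equal letters being ranked from left to right.

Unless otherwise stated, the factors of a factorization $w=u_1\cdots u_k$
are nonempty. The \emph{profile} of such a factorization is the permutation
\begin{equation}
\Std(\max u_1,\ldots,\max u_k)\in\SG_k\,.
\end{equation}

\subsection{Parking functions}

\subsubsection{}
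A word of length $n$ is a \emph{parking function} if, for each $i\le n$, at
least $i$ of its letters are $\le i$. We write $\PF$ for the set of parking
functions. There are $(n+1)^{n-1}$ of length $n$.

The \emph{parkization} $\Park(w)$ of a word is computed as follows
\cite{NT}. If $w$ is not a parking function, take the least $d$ such that
fewer than $d$ letters are $\le d$, subtract $1$ from all the letters
greater than $d$, and start again. On words without repeated letters,
$\Park$ agrees with $\Std$.

\subsubsection{}
Let $\sigma\in\SG_k$, and let $\a_1,\ldots,\a_k$ be parking functions,
possibly empty. Set
\begin{equation}
\tilde\a_i=\a_i[s_i]\,,\qquad s_i=\sum_{j;\ \sigma(j)<\sigma(i)}|\a_j|\,.
\end{equation}
The letters of $\tilde\a_i$ lie in $[s_i+1,s_i+|\a_i|]$. These intervals are
disjoint, and $\sigma$ prescribes their order.
An \emph{interleaving} is a word $p$ on $\{1,\ldots,k\}$ in which each $i$
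occurs $|\a_i|$ times. We denote by
$\sh_{\sigma,p}(\a_1,\ldots,\a_k)$ the word obtained by writing
$\tilde\a_i$ in the positions where $p$ has the letter $i$.
It is again a parking function.

\begin{lemma}
\label{lem-park}
Let $w$ be a word and $T$ a set of positions.
\begin{itemize}
\item[(P1)] The letters of $w$ and of $\Park(w)$ are in the same relative
order, equalities included.
\item[(P2)] $\Park(\Park(w)|_T)=\Park(w|_T)$.
\item[(P3)] If $w=\sh_{\sigma,p}(\a_1,\ldots,\a_k)$, and $u_i$ is the
subword of $\a_i$ formed by the letters placed in $T$, then
\begin{equation}
\Park(w|_T)=\sh_{\sigma,\,p|_T}(\Park(u_1),\ldots,\Park(u_k))\,.
\end{equation}
\end{itemize}
\end{lemma}

These facts underlie the bialgebra axioms in \cite{NT}. They are proved in
the Appendix.

\subsection{The bidendriform bialgebra $\PQSym$}

The module $\PQSym$ has a basis $(\F_\a)_{\a\in\PF}$, graded by length.
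The product $\F_\a\F_\b$ is the sum of the $\F_w$ over the shuffles $w$ of
$\a$ and $\b[|\a|]$, and
\begin{equation}
\Delta\F_\a=\sum_{\a=uv}\F_{\Park(u)}\otimes\F_{\Park(v)}\,,
\end{equation}
where $u$ and $v$ may be empty.

Let $H$ be the span of the $\F_\a$ with $\a$ nonempty. On $H$, the product
splits into $\F_\a\ll\F_\b$, where the last letter comes from $\a$, and
$\F_\a\gg\F_\b$, where it comes from $\b$. The nontrivial terms of the
coproduct split into $\Delta_\ll$, where $\max u>\max v$, and $\Delta_\gg$,
where $\max u\le\max v$. This is the bidendriform structure of \cite{NT}.

The graded dual $\PQSym^*$ carries the transposed operations. We write
$(\G_\a)$ for the dual basis of $(\F_\a)$ and $\langle\,,\,\rangle$ for the
duality bracket. A \emph{bidendriform morphism} is a linear map commuting
with the four operations. Extended by $1\mapsto1$, it is a morphism of Hopf
algebras.

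\subsection{Colored permutations}

Let $C$ be a set of colors, each having a positive degree. A \emph{colored
permutation} is a tuple $\alpha=(\sigma;c_1,\ldots,c_k)$ with
$\sigma\in\SG_k$, where $c_i\in C$ is the color of the letter in position
$i$. Its degree is the sum of the degrees of the $c_i$, and its inverse is
\begin{equation}
\alpha^{-1}=(\sigma^{-1};c_{\sigma^{-1}(1)},\ldots,c_{\sigma^{-1}(k)})\,.
\end{equation}
The algebra $\FQSym^{(C)}$ has a basis $(\F_\alpha)$. Its operations are
given by the rules above, each letter keeping its color when it is shifted,
shuffled or standardized. With one color of degree $1$, this is $\FQSym$.

\section{Operations indexed by permutations}
\label{sec-op}

\subsection{Products and coproducts}

From now on, the arguments of all operations are nonempty. An interleaving
is \emph{admissible} if the last occurrences of $1,2,\ldots,k$ appear in
this order.

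\begin{definition}
Let $\sigma\in\SG_k$ with $k\ge1$. The \emph{inflation} of $\sigma$ by
$\a_1,\ldots,\a_k$ is the concatenation
$\infl{\sigma}{\a_1,\ldots,\a_k}=\tilde\a_1\cdots\tilde\a_k$.
We define $\iota_\sigma,\mu_\sigma:H^{\otimes k}\to H$ and
$\Delta_\sigma:H\to H^{\otimes k}$ by
\begin{align}
\iota_\sigma(\F_{\a_1},\ldots,\F_{\a_k})
 &=\F_{\infl{\sigma}{\a_1,\ldots,\a_k}}\,,\\
\mu_\sigma(\F_{\a_1},\ldots,\F_{\a_k})
 &=\sum_{p\ {\rm admissible}}\F_{\sh_{\sigma,p}(\a_1,\ldots,\a_k)}\,,\\
\Delta_\sigma\F_\a
 &=\sum_{\substack{\a=u_1\cdots u_k\\ {\rm of\ profile}\ \sigma}}
   \F_{\Park(u_1)}\otimes\cdots\otimes\F_{\Park(u_k)}\,.
\end{align}
The same formulas define $\mu_\sigma$ and $\Delta_\sigma$ on colored
permutations.
\end{definition}

Thus $\iota_\sigma$ is the term of $\mu_\sigma$ given by the nondecreasing
interleaving. For $k=1$, the three maps are the identity. For $k=2$,
\begin{equation}
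\label{eq-binary}
\mu_{12}(x,y)=x\gg y,\quad \mu_{21}(y,x)=x\ll y,\quad
\Delta_{12}=\Delta_\gg,\quad \Delta_{21}=\Delta_\ll\,.
\end{equation}

For example,
\begin{equation}
\iota_{21}(\F_1,\F_{11})=\F_{311}\,,\qquad
\mu_{21}(\F_1,\F_{11})=\F_{311}+\F_{131}\,,
\end{equation}
\begin{equation}
\Delta_{231}\F_{3132}=\F_1\otimes\F_{12}\otimes\F_1
 +\F_{21}\otimes\F_1\otimes\F_1\,.
\end{equation}

The higher operations cannot all be expressed through the binary ones.
Indeed, $\mu_\sigma(\F_1,\ldots,\F_1)=\F_\sigma$ gives six independent
elements of degree $3$, whereas a dendriform algebra generated by $\F_1$ has
at most five.

\subsection{Composition rules}

\begin{proposition}
\label{prop-mu}
Let $(x_c)_{c\in C}$ be any family of elements of $H$. The linear map
\begin{equation}
\F_{(\sigma;c_1,\ldots,c_k)}\longmapsto\mu_\sigma(x_{c_1},\ldots,x_{c_k})
\end{equation}
commutes with all the $\mu_\tau$.
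\end{proposition}

\begin{proof}
Call this map $\psi$. Let $\tau\in\SG_m$, and let
$\alpha_1,\ldots,\alpha_m$ be colored permutations, with underlying
permutations $\sigma_j\in\SG_{k_j}$. It is enough to treat the case where
all their letters have distinct colors. By multilinearity, we may then
assume that the element attached to the $i$-th letter of $\alpha_j$ is a
basis vector $\F_{\a_{ji}}$.

Then $\mu_\tau(\psi\F_{\alpha_1},\ldots,\psi\F_{\alpha_m})$ is a sum of
shuffles of the words $\a_{ji}$, shifted above one another according to the
lexicographic order of the pairs $(\tau(j),\sigma_j(i))$.
If $\ell_{ji}$ is the position taken by the last letter of $\a_{ji}$, the
shuffles which occur, each one once, are those satisfying
\begin{equation}
\ell_{j1}<\cdots<\ell_{jk_j}\ \text{ for all $j$,}\qquad
\ell_{1k_1}<\cdots<\ell_{mk_m}\,.
\end{equation}
Group them according to the total order of the $\ell_{ji}$. The possible
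orders correspond to the admissible interleavings of
$\alpha_1,\ldots,\alpha_m$, hence to the terms $\F_\alpha$ of
$\mu_\tau(\F_{\alpha_1},\ldots,\F_{\alpha_m})$. In $\alpha$, the value of
the letter coming from $(j,i)$ is the lexicographic rank of
$(\tau(j),\sigma_j(i))$. So the corresponding group sums to
$\psi\F_\alpha$.
\end{proof}

\begin{proposition}
\label{prop-delta}
For $\tau\in\SG_m$ and nonempty permutations $\rho_1,\ldots,\rho_m$,
\begin{equation}
(\Delta_{\rho_1}\otimes\cdots\otimes\Delta_{\rho_m})\circ\Delta_\tau
=\sum_\rho\Delta_\rho\,,
\end{equation}
where $\rho$ runs over the permutations having a factorization
$v_1\cdots v_m$ of profile $\tau$ with $\Std(v_j)=\rho_j$ for all $j$.
\end{proposition}

\begin{proof}
Let $r=\sum|\rho_j|$. Given a factorization $\a=u_1\cdots u_r$, gather its
factors into $m$ consecutive groups of sizes $|\rho_j|$, with products
$w_1,\ldots,w_m$. By (P1) and (P2), the left-hand side sends $\F_\a$ to the
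sum of the $\F_{\Park(u_1)}\otimes\cdots\otimes\F_{\Park(u_r)}$ such that
the $j$-th group has profile $\rho_j$ for all $j$, and $w_1\cdots w_m$ has
profile $\tau$.

Let $\rho=v_1\cdots v_m$ be the profile of $u_1\cdots u_r$, cut in the same
way. The $j$-th group has profile $\Std(v_j)$. For $j<j'$, we have
$\max w_j\le\max w_{j'}$ if and only if $\max v_j<\max v_{j'}$. Hence the
conditions are exactly the stated conditions on $\rho$.
\end{proof}

\subsection{Irreducible parking functions}

A nonempty parking function is \emph{reducible} if it is an inflation of a
permutation of size at least $2$, and \emph{irreducible} otherwise.
Let $\Irr$ be the set of irreducible parking functions, graded by length.
Up to length $3$, they are
\begin{equation}
\{1\},\qquad\{11\},\qquad\{111,\ 112,\ 121,\ 211,\ 131,\ 212\}.
\end{equation}

\begin{proposition}
\label{prop-fact}
Every nonempty parking function can be written uniquely as
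$\a=\infl{\sigma}{\c_1,\ldots,\c_k}$ with $\c_1,\ldots,\c_k\in\Irr$.
\end{proposition}

\begin{proof}
An inflation whose arguments are inflations is itself an inflation, by the
concatenated list of their arguments. Existence follows by induction on the
length.

Suppose that
$\a=\infl{\sigma}{\c_1,\ldots,\c_k}=\infl{\tau}{\b_1,\ldots,\b_m}$, all the
arguments being irreducible. Let $T$ be the interval of positions of
$\tilde\c_i$. Applying (P3) to the first expression, we get
$\Park(\a|_T)=\c_i$. Applying it to the second one, we see that $\c_i$ is an
inflation with one argument for each $\tilde\b_j$ meeting $T$. Hence $T$
meets only one of them. By symmetry, the two factorizations of $\a$
coincide. The arguments are the parkized factors and the permutation is the
profile, so they coincide as well.
\end{proof}

We call this expression the \emph{canonical form} of $\a$, and the $\c_i$
its \emph{blocks}. The proof shows that the number of blocks of any
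inflation is the sum of the numbers of blocks of its arguments.

Parking functions are thus in bijection with $\Irr$-colored permutations.
The generating series $\Irr(t)$ is therefore determined by
\begin{equation}
\label{eq-series}
\sum_{k\ge1}k!\,\Irr(t)^k=\sum_{n\ge1}(n+1)^{n-1}t^n\,,
\end{equation}
which gives
\begin{equation}
\Irr(t)=t+t^2+6\,t^3+57\,t^4+702\,t^5+10\,411\,t^6+O(t^7)\,.
\end{equation}

\begin{definition}
The \emph{inverse} of a parking function with canonical form
$\a=\infl{\sigma}{\c_1,\ldots,\c_k}$ is
\begin{equation}
\a^{-1}=\infl{\sigma^{-1}}{\c_{\sigma^{-1}(1)},\ldots,\c_{\sigma^{-1}(k)}}\,.
\end{equation}
The empty word is its own inverse.
\end{definition}

This is a length-preserving involution of $\PF$, equal to the usual inverse
on permutations. For example,
\begin{equation}
\a=446121=\infl{231}{11,1,121}\,,\qquad
\a^{-1}=\infl{312}{121,11,1}=454113\,.
\end{equation}

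\section{$\PQSym$ as an algebra of colored permutations}
\label{sec-main}

\subsection{Strongly primitive elements}

An element of $H$ will be called \emph{strongly primitive} if it is
annihilated by $\Delta_\tau$ for all $\tau$ of size at least $2$. These
elements form a graded submodule $\SP$.
The condition is stronger than total primitivity, which involves only
$\Delta_{12}$ and $\Delta_{21}$. For example, $\F_{231}-\F_{132}$ is totally
primitive but is not annihilated by $\Delta_{231}$.

The next lemma says that strongly primitive elements behave like single
letters.

\begin{lemma}
\label{lem-cut}
Let $\theta$ stand for $\iota$ or for $\mu$. For $x_1,\ldots,x_k\in\SP$,
$\sigma\in\SG_k$ and $\tau\in\SG_m$,
\begin{equation}
\label{eq-cut}
\Delta_\tau\,\theta_\sigma(x_1,\ldots,x_k)=
\sum_{\substack{\sigma=v_1\cdots v_m\\ {\rm of\ profile}\ \tau}}
\theta_{\Std(v_1)}(x_{I_1})\otimes\cdots\otimes
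\theta_{\Std(v_m)}(x_{I_m})\,,
\end{equation}
where $I_j$ is the interval of positions of $v_j$, and $x_{I_j}$ is the
list $(x_i)_{i\in I_j}$.
\end{lemma}

\begin{proof}
We may assume that $x_i$ is homogeneous, of degree $n_i$. Consider first
arbitrary parking functions $\a_i$ of lengths $n_i$. The element
$\Delta_\tau\theta_\sigma(\F_{\a_1},\ldots,\F_{\a_k})$ is a sum over the
factorized words $p=p_1\cdots p_m$, where $p$ is one of the interleavings
used by $\theta$. Let $w_1\cdots w_m$ be the matching factorization of
$\sh_{\sigma,p}(\a_1,\ldots,\a_k)$. The corresponding term is
$\F_{\Park(w_1)}\otimes\cdots\otimes\F_{\Park(w_m)}$ if this factorization
has profile $\tau$, and $0$ otherwise.

Fix $p_1,\ldots,p_m$, and let $D$ be the multilinear map of the $\F_{\a_i}$
defined by this term. Let $l_{ij}$ be the number of occurrences of $i$ in
$p_j$, and let $m_i$ be the number of $j$ such that $l_{ij}>0$.
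Write $\a_i=u_{i1}\cdots u_{im}$ with $|u_{ij}|=l_{ij}$, and let
$\tau_i\in\SG_{m_i}$ be the profile of this factorization once its empty
factors are removed. By (P3),
\begin{equation}
\label{eq-wj}
\Park(w_j)=\sh_{\sigma,p_j}(\Park(u_{1j}),\ldots,\Park(u_{kj}))\,.
\end{equation}
The maximum of $w_j$ comes from $u_{r(j),j}$, where $r(j)$ is the letter of
$p_j$ on which $\sigma$ is greatest. For $j<j'$, whether
$\max w_j\le\max w_{j'}$ is therefore decided by $\sigma$ if
$r(j)\ne r(j')$, and by $\tau_{r(j)}$ otherwise.

So the term depends on the $\a_i$ only through the $\tau_i$ and the
$\Park(u_{ij})$. In other words,
\begin{equation}
D=\sum_{\tau_1\in\SG_{m_1},\ldots,\tau_k\in\SG_{m_k}}
D_{\tau_1,\ldots,\tau_k}\circ
(\Delta_{\tau_1}\otimes\cdots\otimes\Delta_{\tau_k})
\end{equation}
for some linear maps $D_{\tau_1,\ldots,\tau_k}$, which vanish outside the
multidegree given by the nonzero $l_{ij}$. Since the $x_i$ are strongly
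primitive, $D(x_1,\ldots,x_k)=0$ unless all the $m_i$ are equal to $1$.

In the remaining terms, each letter $i$ occurs in only one $p_j$. As $p$ is
admissible, the sets of letters of $p_1,\ldots,p_m$ are consecutive
intervals $I_1,\ldots,I_m$. They define a factorization
$\sigma=v_1\cdots v_m$, which has the same profile as $w_1\cdots w_m$.
When the intervals are fixed, the $p_j$ run independently over the
interleavings used by $\theta$ for the arguments indexed by $I_j$.
Summing by means of (\ref{eq-wj}), we obtain (\ref{eq-cut}).
\end{proof}

\subsection{A basis of the strongly primitive elements}

For $\theta=\iota$ or $\mu$, define a graded linear map $e_\theta:H\to H$
by induction on the degree:
\begin{equation}
\label{eq-e}
e_\theta=\id-\sum_{k\ge2}\ \sum_{\sigma\in\SG_k}
\theta_\sigma\circ e_\theta^{\otimes k}\circ\Delta_\sigma\,.
\end{equation}
It fixes $\SP$ pointwise, and its definition can be rewritten as
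\begin{equation}
\label{eq-id}
\id=\sum_{k\ge1}\ \sum_{\sigma\in\SG_k}
\theta_\sigma\circ e_\theta^{\otimes k}\circ\Delta_\sigma\,.
\end{equation}

The recursion is solved by a sum over plane trees. A \emph{bracketing} $T$
of a nonempty word $w$ is either trivial, or consists of a factorization
$w=u_1\cdots u_k$ with $k\ge2$ and a bracketing $T_i$ of each $u_i$.
In the first case, set $|T|=0$ and $\theta_T(w)=\F_{\Park(w)}$. In the
second case, if $\sigma$ is the profile of the factorization, set
\begin{equation}
|T|=1+\sum_i|T_i|\,,\qquad
\theta_T(w)=\theta_\sigma(\theta_{T_1}(u_1),\ldots,\theta_{T_k}(u_k))\,.
\end{equation}
By (P1) and (P2), matching factorizations of $w$ and $\Park(w)$ have the
same profile and the same parkized factors. Iterating (\ref{eq-e}) thus
gives
\begin{equation}
\label{eq-trees}
e_\theta(\F_{\Park(w)})=\sum_T(-1)^{|T|}\,\theta_T(w)\,.
\end{equation}

\begin{definition}
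For $\c\in\Irr$, we set
\begin{equation}
\label{eq-V}
\V_\c=e_\iota(\F_\c)=\sum_T(-1)^{|T|}\,\iota_T(\c)\,,
\end{equation}
where $T$ runs over the bracketings of $\c$.
\end{definition}

Each $\iota_T(\c)$ is a single basis vector. For example, the bracketings
$211$, $(2|1|1)$, $(21|1)$, $(2|11)$, $((2|1)|1)$ and $(2|(1|1))$ give
\begin{equation}
\V_{211}=\F_{211}-\F_{312}-\F_{321}-\F_{311}+\F_{321}+\F_{312}
=\F_{211}-\F_{311}\,.
\end{equation}

Let $\Red$ be the span of the $\F_\a$ with $\a$ reducible. By (\ref{eq-e}),
$x-e_\iota(x)\in\Red$ for all $x\in H$. For $\a$ with canonical form
$\infl{\sigma}{\c_1,\ldots,\c_k}$, put
\begin{equation}
\B_\a=\iota_\sigma(\V_{\c_1},\ldots,\V_{\c_k})\,.
\end{equation}
Since $\V_\c\in\F_\c+\Red$, the difference $\B_\a-\F_\a$ involves only
parking functions with more than $k$ blocks. Hence the $\B_\a$ form a basis
of $H$, and those with $\a$ reducible form a basis of $\Red$.

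\begin{theorem}
\label{th-V}
The map $e_\iota$ is a projector with image $\SP$ and kernel $\Red$.
The $\V_\c$ form a basis of $\SP$, and for all $x\in\SP$,
\begin{equation}
\label{eq-coord}
x=\sum_{\c\in\Irr}\langle\G_\c,x\rangle\,\V_\c\,.
\end{equation}
\end{theorem}

\begin{proof}
Write $e=e_\iota$. We prove by induction on the degree $n$ that
$e(\Red_n)=0$ and $e(H_n)\subseteq\SP$.

Let $\a=\infl{\sigma}{\c_1,\ldots,\c_k}$ be a canonical form of length $n$,
with $k\ge2$. The $\V_{\c_i}$ lie in $\SP$ by induction, so that
Lemma~\ref{lem-cut} applies to $\B_\a$. Let $\tau\in\SG_m$ with $m\ge2$.
In (\ref{eq-cut}), a tensor factor with $|v_j|\ge2$ belongs to $\Red$ and
has degree less than $n$, so it is annihilated by $e$. Only the
factorization of $\sigma$ into letters can survive, and its profile is
$\sigma$. Thus
\begin{equation}
e^{\otimes m}\Delta_\tau\B_\a=
\begin{cases}
\V_{\c_1}\otimes\cdots\otimes\V_{\c_k}&\text{if $\tau=\sigma$,}\\
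0&\text{otherwise.}
\end{cases}
\end{equation}
By (\ref{eq-e}), $e(\B_\a)=\B_\a-\B_\a=0$. This proves that $e(\Red_n)=0$.

Now let $x=e(y)$ with $y\in H_n$. Since $y-x\in\Red_n$, we have $e(x)=x$,
that is,
\begin{equation}
\sum_{r\ge2}\ \sum_{\rho\in\SG_r}
\iota_\rho\bigl(e^{\otimes r}\Delta_\rho x\bigr)=0\,.
\end{equation}
By induction, $e^{\otimes r}\Delta_\rho x$ is a linear combination of
tensors $\V_{\c_1}\otimes\cdots\otimes\V_{\c_r}$. As
$(\rho;\c_1,\ldots,\c_r)$ varies, the images of these tensors by
$\iota_\rho$ are distinct elements of the basis $(\B_\a)$. Hence
\begin{equation}
\label{eq-vanish}
e^{\otimes r}\Delta_\rho x=0\qquad(r\ge2,\ \rho\in\SG_r)\,.
\end{equation}
Let $\tau\in\SG_m$ with $m\ge2$. Applying (\ref{eq-id}) to each tensor
factor, we get
\begin{equation}
\Delta_\tau x=\sum_{\rho_1,\ldots,\rho_m}
(\iota_{\rho_1}\otimes\cdots\otimes\iota_{\rho_m})\,e^{\otimes r}\,
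(\Delta_{\rho_1}\otimes\cdots\otimes\Delta_{\rho_m})\,\Delta_\tau x\,,
\end{equation}
where $r=\sum|\rho_j|\ge2$. Every term is zero by
Proposition~\ref{prop-delta} and (\ref{eq-vanish}). So $x\in\SP$, and the
induction is complete.

As $e$ fixes $\SP$ and $\id-e$ takes its values in $\Red$, it is the
projector onto $\SP$ along $\Red$. Formula (\ref{eq-coord}) is obtained by
applying $e$ to the expansion of $x$ on the $\F_\a$. Finally, the
$\V_\c=\B_\c$ are linearly independent.
\end{proof}

\subsection{The structure theorem}

\begin{definition}
For a parking function with canonical form
$\a=\infl{\sigma}{\c_1,\ldots,\c_k}$, we set
\begin{equation}
\label{eq-N}
\N_\a=\mu_\sigma(\V_{\c_1},\ldots,\V_{\c_k})\,.
\end{equation}
For the empty word, $\N_\a=1$.
\end{definition}

In particular, $\N_\c=\V_\c$ for $\c\in\Irr$, and $\N_\sigma=\F_\sigma$ for
a permutation $\sigma$.

\begin{theorem}
\label{th-main}
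The $\N_\a$ form a basis of $\PQSym$ over $\ZZ$. The map
\begin{equation}
\Psi:\ \FQSym^{(\Irr)}\longrightarrow\PQSym\,,\qquad
\F_{(\sigma;\c_1,\ldots,\c_k)}\longmapsto
\N_{\infl{\sigma}{\c_1,\ldots,\c_k}}
\end{equation}
is a graded isomorphism which commutes with $\mu_\tau$ and $\Delta_\tau$ for
every permutation $\tau$. In particular, it is an isomorphism of
bidendriform bialgebras and of Hopf algebras.
\end{theorem}

\begin{proof}
The map $\Psi$ commutes with the $\mu_\tau$ by Proposition~\ref{prop-mu}.
Since the $\V_\c$ are strongly primitive, it commutes with the $\Delta_\tau$
by Lemma~\ref{lem-cut}, taken with $\theta=\mu$.

Let $\a=\infl{\sigma}{\c_1,\ldots,\c_k}$ be a canonical form. By
(\ref{eq-id}),
\begin{equation}
\N_\a=\sum_{m\ge1}\ \sum_{\tau\in\SG_m}
\iota_\tau\,e_\iota^{\otimes m}\,\Delta_\tau\N_\a\,.
\end{equation}
By Theorem~\ref{th-V}, the terms with a given $m$ are linear combinations of
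elements $\B_\b$ where $\b$ has $m$ blocks. By Lemma~\ref{lem-cut}, they
vanish for $m>k$. For $m=k$, only $\tau=\sigma$ contributes, and it gives
$\B_\a$. So $\N_\a-\B_\a$ is an integer combination of elements $\B_\b$ with
fewer than $k$ blocks. In each degree, the matrix of the $\N_\a$ on the
basis $(\B_\a)$ is therefore unitriangular, and the $\N_\a$ form a basis.
By Proposition~\ref{prop-fact}, $\Psi$ is bijective. The last assertion
follows from (\ref{eq-binary}).
\end{proof}

\subsection{The dual basis}

The inverse of $\Psi$ can be written down as well. For $\c\in\Irr$ and a
nonempty word $w$, let
\begin{equation}
\label{eq-lambda}
\lambda_\c(w)=\sum_T(-1)^{|T|}\,\langle\G_\c,\mu_T(w)\rangle\,,
\end{equation}
where $T$ runs over the bracketings of $w$. This integer is zero unless
$|w|=|\c|$.

\begin{proposition}
\label{prop-dualbasis}
The dual basis of $(\N_\a)$ is given, for a canonical form
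$\a=\infl{\sigma}{\c_1,\ldots,\c_k}$, by
\begin{equation}
\label{eq-Nstar}
\N^*_\a=\sum_{\substack{u_1\cdots u_k\in\PF\\ {\rm of\ profile}\ \sigma}}
\lambda_{\c_1}(u_1)\cdots\lambda_{\c_k}(u_k)\ \G_{u_1\cdots u_k}\,,
\end{equation}
where $|u_i|=|\c_i|$ for all $i$.
\end{proposition}

\begin{proof}
The map $e_\mu$ fixes $\N_\c$ for $\c\in\Irr$. We claim that it annihilates
$\N_\a$ for $\a$ reducible. By induction on the degree and
Lemma~\ref{lem-cut}, for $m\ge2$ and $\tau\in\SG_m$, the element
$e_\mu^{\otimes m}\Delta_\tau\N_\a$ is equal to
$\V_{\c_1}\otimes\cdots\otimes\V_{\c_k}$ if $\tau=\sigma$, and to $0$
otherwise. The claim then follows from (\ref{eq-e}).

By Theorem~\ref{th-main}, $e_\mu$ therefore takes its values in $\SP$.
Equations (\ref{eq-trees}) and (\ref{eq-coord}) give
$e_\mu(\F_{\Park(w)})=\sum_\c\lambda_\c(w)\V_\c$. Substituting into
(\ref{eq-id}), we find
\begin{equation}
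\label{eq-FN}
\F_\b=\sum_{\b=u_1\cdots u_k}\ \sum_{\c_1,\ldots,\c_k\in\Irr}
\lambda_{\c_1}(u_1)\cdots\lambda_{\c_k}(u_k)\
\N_{\infl{\sigma}{\c_1,\ldots,\c_k}}\,,
\end{equation}
where the first sum is over all the factorizations of $\b$, and $\sigma$
denotes the profile. Formula (\ref{eq-Nstar}) is the transpose of this one.
\end{proof}

For example, $\lambda_1(u)=1$ for every word $u$ of length $1$, so that
\begin{equation}
\label{eq-Nperm}
\N^*_\sigma=\sum_{\a\in\PF;\ \Std(\a)=\sigma}\G_\a
\end{equation}
for a permutation $\sigma$. The other elements of degree at most $3$ are as
follows.
\begin{equation*}
\begin{array}{|c|c|l|l|}
\hline
\a&\a^{-1}&\N_\a&\N^*_\a\\
\hline
11 &11 &\F_{11}-\F_{12}&\G_{11}\\
\hline
111&111&\F_{111}-\F_{113}-\F_{122}+\F_{123}&\G_{111}\\
112&112&\F_{112}-\F_{113}&\G_{112}\\
121&121&\F_{121}-\F_{132}&\G_{121}\\
211&211&\F_{211}-\F_{311}&\G_{211}\\
131&131&\F_{131}-\F_{132}&\G_{131}-\G_{211}-\G_{311}\\
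212&212&\F_{212}-\F_{213}&\G_{212}-\G_{111}-\G_{122}\\
\hline
113&113&\F_{113}-\F_{123}&\G_{111}+\G_{112}+\G_{113}\\
122&122&\F_{122}+\F_{212}-\F_{123}-\F_{213}&\G_{111}+\G_{122}\\
221&311&\F_{221}-\F_{231}&\G_{221}\\
311&221&\F_{311}+\F_{131}-\F_{312}-\F_{132}&\G_{211}+\G_{311}\\
\hline
\end{array}
\end{equation*}

\section{The self-duality of $\PQSym$}
\label{sec-dual}

\subsection{The scalar product}

Define a bilinear form on $\PQSym$ by
\begin{equation}
\label{eq-form}
(\N_\a\,|\,\N_\b)=\delta_{\a^{-1},\b}\,,
\end{equation}
and extend it factorwise to tensor powers. As inversion is an involution,
this form is symmetric and unimodular in each degree. The associated map
$\Phi:\PQSym\to\PQSym^*$ sends $\N_\a$ to $\N^*_{\a^{-1}}$, so that
\begin{equation}
\label{eq-Phi}
\Phi(x)=\sum_\a\langle\N^*_\a,x\rangle\,\N^*_{\a^{-1}}\,,\qquad
\Phi^{-1}(g)=\sum_\a\langle g,\N_\a\rangle\,\N_{\a^{-1}}\,.
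\end{equation}
Everything in these formulas is given by (\ref{eq-V}), (\ref{eq-N}),
(\ref{eq-lambda}) and (\ref{eq-Nstar}). No choice and no matrix inversion
is involved.

\begin{theorem}
\label{th-dual}
The map $\Phi$ is an isomorphism of graded bidendriform bialgebras over
$\ZZ$. More generally, for all $\sigma\in\SG_k$ and
$x_1,\ldots,x_k,y\in H$,
\begin{equation}
\label{eq-adj}
\bigl(\mu_\sigma(x_1,\ldots,x_k)\,\big|\,y\bigr)=
\bigl(x_{\sigma^{-1}(1)}\otimes\cdots\otimes x_{\sigma^{-1}(k)}
\,\big|\,\Delta_{\sigma^{-1}}y\bigr)\,.
\end{equation}
The form (\ref{eq-form}) is the only symmetric bilinear form on $H$ which
satisfies (\ref{eq-adj}) and for which the $\V_\c$ are orthonormal.
On permutations,
\begin{equation}
\label{eq-phiNT}
\Phi(\F_\sigma)=\sum_{\Std(\a)=\sigma^{-1}}\G_\a\,,
\end{equation}
so that $\Phi$ extends the embedding of $\FQSym$ into $\PQSym^*$ given in
\cite{NT}.
\end{theorem}

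\begin{proof}
By Theorem~\ref{th-main}, it suffices to check (\ref{eq-adj}) in
$\FQSym^{(\Irr)}$, for the form
$(\F_\alpha|\F_\beta)=\delta_{\alpha^{-1},\beta}$.
Regard a colored permutation as a colored set with two total orders, by
positions and by values. Inversion exchanges the two orders.

The coefficient of $\F_\alpha$ in
$\mu_\sigma(\F_{\alpha_1},\ldots,\F_{\alpha_k})$ is $0$ or $1$. It is $1$
when $\alpha$ splits into intervals of values $E_1,\ldots,E_k$ such that
$E_i$ is the $\sigma(i)$-th interval from the bottom, $E_i$ induces
$\alpha_i$, and the rightmost elements of $E_1,\ldots,E_k$ appear in this
order. After exchanging the orders, this says that $\alpha^{-1}$ has a
factorization whose $j$-th factor is $E_{\sigma^{-1}(j)}$, that this factor
induces $\alpha_{\sigma^{-1}(j)}^{-1}$, and that its maximum has rank
$\sigma^{-1}(j)$ among the $k$ maxima. So the coefficient is equal to that
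of $\bigotimes_j\F_{\alpha_{\sigma^{-1}(j)}^{-1}}$ in
$\Delta_{\sigma^{-1}}\F_{\alpha^{-1}}$. This is (\ref{eq-adj}).

For $k=2$, we obtain from (\ref{eq-binary})
\begin{equation}
(x\ll y\,|\,z)=(x\otimes y\,|\,\Delta_\ll z)\,,\qquad
(x\gg y\,|\,z)=(x\otimes y\,|\,\Delta_\gg z)\,.
\end{equation}
Hence $\Phi$ commutes with the half-products. By symmetry of the form, it
commutes with the half-coproducts. It is bijective since it sends a basis
onto a basis.

For uniqueness, observe that if $\a$ is reducible, (\ref{eq-adj}) expresses
$(\N_\a|\N_\b)$ by means of values in smaller degrees. By symmetry, the same
holds if $\b$ is reducible. The remaining values are prescribed by the
orthonormality of the $\V_\c$. Finally, (\ref{eq-phiNT}) follows from
(\ref{eq-Nperm}).
\end{proof}

For example,
\begin{equation}
\Phi(\F_{11})=2\G_{11}+\G_{12}\,,\quad
\Phi(\F_{12})=\G_{11}+\G_{12}\,,\quad
\Phi(\F_{21})=\G_{21}\,.
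\end{equation}
Since $\F_{221}=\N_{221}+\N_{231}$, we have
\begin{equation}
\Phi(\F_{221})=\N^*_{311}+\N^*_{312}=2\G_{211}+2\G_{311}+\G_{312}\,.
\end{equation}
This is equal to $\G_1\ll(2\G_{11}+\G_{12})$, in agreement with
$\F_{221}=\F_1\ll\F_{11}$.

Substituting (\ref{eq-FN}) into (\ref{eq-form}) gives the matrix of $\Phi$
in the original bases.

\begin{corollary}
Let $\kappa(u,v)=\sum_{\c\in\Irr}\lambda_\c(u)\lambda_\c(v)$. For nonempty
$\a$ and $\b$, the coefficient of $\G_\b$ in $\Phi(\F_\a)$ is
\begin{equation}
(\F_\a\,|\,\F_\b)=\sum_{k\ge1}\ \sum_{\sigma\in\SG_k}\
\sum_{\substack{\a=u_1\cdots u_k\\ {\rm of\ profile}\ \sigma}}\
\sum_{\substack{\b=v_1\cdots v_k\\ {\rm of\ profile}\ \sigma^{-1}}}\
\prod_{i=1}^k\kappa(u_i,v_{\sigma(i)})\,.
\end{equation}
\end{corollary}

In \cite{NT}, $\PQSym^*$ is realized on words by
$\G_\b\mapsto\sum_{\Park(w)=\b}w$, whereas $\PQSym$ is realized on matrices,
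for lack of an isomorphism. Composing with $\Phi$, we obtain a realization
of $\PQSym$ on words, namely
$\F_\a\mapsto\sum_w(\F_\a|\F_{\Park(w)})\,w$.

\subsection{Hopf subalgebras}

A Hopf subalgebra of $\PQSym$ need not be self-dual, as the Schr\"oder
algebra of \cite{NT} shows. Those which are spanned by a part of the basis
$(\F_\a)$ always are.

\begin{corollary}
\label{cor-sub}
Let $X\subseteq\PF$ be such that the $\F_\a$, $\a\in X$, span a Hopf
subalgebra $K$. Then $\Psi$ restricts to an isomorphism
$\FQSym^{(\Irr\cap X)}\to K$. The scalar product is unimodular on $K$, and
makes it a self-dual bidendriform bialgebra. The orthogonal projection of
$\PQSym$ onto $K$ is a bidendriform morphism.
\end{corollary}

\begin{proof}
The set $X$ is closed under shifted shuffles and under taking parkized
factors. Hence $K$ is stable under all the $\iota_\sigma$, $\mu_\sigma$ and
$\Delta_\sigma$, and a parking function lies in $X$ if and only if all its
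blocks do. In particular, $X$ is closed under inversion, and $\B_\a$ and
$\N_\a$ lie in $K$ for $\a\in X$. The two unitriangularity arguments of
Section~\ref{sec-main} then show that $(\B_\a)_{\a\in X}$ and
$(\N_\a)_{\a\in X}$ are bases of $K$. This proves the first two assertions.

The orthogonal complement of $K$ is spanned by the other $\N_\a$. Through
$\Psi$, the projection is thus the map which annihilates the colored
permutations having a color outside $X$ and fixes the others. Since the
operations neither create nor remove colors, it commutes with them.
\end{proof}

For example, let $X$ be the set of all the shifted shuffles of constant
words,
\begin{equation}
\sh_{12\cdots k,\,p}(1^{n_1},\ldots,1^{n_k})\qquad(k\ge0,\ n_i\ge1)\,.
\end{equation}
Such a word is determined by $p$, which is an arbitrary packed word.
By (P3), parkizing a factor amounts to packing the corresponding factor of
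$p$. So $K$ is the algebra of packed words with the shifted shuffle and
deconcatenation, which is the dual of $\WQSym$. This case of
Corollary~\ref{cor-sub} gives another solution of the problem solved by
Mlodecki \cite{Ml2}. We do not claim that the two isomorphisms coincide.

\subsection{Primitive and totally primitive elements}

In this last subsection, scalars may be extended to any field.

\begin{corollary}
For each $k\ge1$, let $\mathcal B_k$ be a basis of the totally primitive
(resp.\ primitive) elements of degree $k$ of $\FQSym$. Then the elements
\begin{equation}
\sum_{\sigma\in\SG_k}z_\sigma\,\N_{\infl{\sigma}{\c_1,\ldots,\c_k}}\,,
\qquad k\ge1,\quad \sum_\sigma z_\sigma\F_\sigma\in\mathcal B_k,\quad
\c_1,\ldots,\c_k\in\Irr,
\end{equation}
form a basis of the totally primitive (resp.\ primitive) elements of
$\PQSym$. Their images by $\Phi$ form such a basis of $\PQSym^*$.
\end{corollary}

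\begin{proof}
As a module, $\FQSym^{(\Irr)}$ is the direct sum of one copy of $\FQSym_k$
for each word $\c_1\cdots\c_k$ in the colors. On this copy, the
half-coproducts act on permutations as in $\FQSym$, and cut the word of
colors at the same place. That word can be recovered from every term of the
result, so the kernels can be computed in each copy separately.
It remains to apply $\Psi$, and then $\Phi$.
\end{proof}

Explicit choices of $\mathcal B_k$ are given by Foissy \cite{Foi2} for
totally primitive elements, and by Aguiar and Sottile \cite{AS} for
primitive ones. For example, the totally primitive elements of $\FQSym$ have
dimensions $1,0,1,6,39,284,\ldots$, and
\begin{equation}
\begin{split}
\Irr(t)+\Irr(t)^3&+6\,\Irr(t)^4+39\,\Irr(t)^5+284\,\Irr(t)^6+\cdots\\
&=t+t^2+7\,t^3+66\,t^4+786\,t^5+11\,278\,t^6+O(t^7)\,,
\end{split}
\end{equation}
which is the series computed in \cite{NT}.

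\section{Appendix}

\subsection{The excess of a letter}

For a letter $y$ of a word $w$, let $n_w(y)$ be the number of letters of $w$
smaller than $y$, counted with multiplicities, and let
\begin{equation}
\varepsilon_w(y)=y-1-n_w(y)\,,\qquad
E_w(x)=\max\{\varepsilon_w(y)\ |\ \text{$y$ a letter of $w$},\ y\le x\}\,.
\end{equation}
Let $q(w)$ be the word obtained by replacing each letter $x$ by $x-E_w(x)$.
The word $w$ is a parking function if and only if $\varepsilon_w\le0$ on all
its letters. In this case $E_w=0$, and $q(w)=w$.

\begin{lemma}
\label{lem-excess}
Suppose that $w$ has exactly $b$ letters $\le b$, and that
$\varepsilon_w\le0$ on these letters. Let $u$ be a subword of $w$, and let
$x>b$ be a letter of $u$. Then the maximum defining $E_u(x)$ is attained at
a letter greater than $b$.
\end{lemma}

\begin{proof}
Let $z$ be the least letter of $u$ greater than $b$, and let $y\le b$ be a
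letter of $u$. The number $n_u(z)-n_u(y)$ counts the letters of $u$ in
$[y,b]$, so it is at most $b-n_w(y)$. Therefore
\begin{equation*}
\varepsilon_u(z)-\varepsilon_u(y)\ge z-y-b+n_w(y)
=(z-b-1)-\varepsilon_w(y)\ge0\,.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Lemma~\ref{lem-park}}

Consider one step $w\mapsto w'$ of the parkization algorithm, and put
$b=d-1$. By minimality of $d$, the word $w$ has exactly $b$ letters $\le b$,
it has no letter equal to $d$, and $\varepsilon_w\le0$ on its letters
$\le b$. The step therefore preserves the relative order of the letters,
which proves (P1).

Both $w$ and $w'$ satisfy the hypothesis of Lemma~\ref{lem-excess}. Let
$u=w|_T$ and $u'=w'|_T$. The letters $\le b$ and their excesses are the same
in $u$ and $u'$. For a letter $y>b$ of $u$, we have
$\varepsilon_{u'}(y-1)=\varepsilon_u(y)-1$. By the lemma,
$E_{u'}(x-1)=E_u(x)-1$ for every letter $x>b$ of $u$. Thus $q(u')=q(u)$, and
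by iteration
\begin{equation}
q(w|_T)=q(\Park(w)|_T)\,.
\end{equation}
Taking for $T$ the set of all positions shows that $q=\Park$. The same
equation is then (P2).

Finally, let $w=\sh_{\sigma,p}(\a_1,\ldots,\a_k)$, $u=w|_T$ and
$t_i=\sum_{\sigma(j)<\sigma(i)}|u_j|$. For a letter $y$ of $u_i$,
\begin{equation}
\varepsilon_u(y+s_i)=\varepsilon_{u_i}(y)+s_i-t_i\,.
\end{equation}
Lemma~\ref{lem-excess} applies with $b=s_i$, and gives
$E_u(x+s_i)=E_{u_i}(x)+s_i-t_i$ for each letter $x$ of $u_i$. So the
parkization of $u$ replaces $x+s_i$ by $x-E_{u_i}(x)+t_i$, which is (P3).
\qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{AS} M. Aguiar and F. Sottile,
\emph{Structure of the Malvenuto--Reutenauer Hopf algebra of permutations},
Adv. Math. {\bf 191} (2005), 225--275.

\bibitem{AA} M. H. Albert and M. D. Atkinson,
\emph{Simple permutations and pattern restricted permutations},
Discrete Math. {\bf 300} (2005), 1--15.

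\bibitem{BH} P. Baumann and C. Hohlweg,
\emph{A Solomon descent theory for the wreath products $G\wr\SG_n$},
Trans. Amer. Math. Soc. {\bf 360} (2008), 1475--1538.

\bibitem{BGLPV} N. Bergeron, R. S. Gonz\'alez D'Le\'on, S. X. Li,
C. Y. A. Pang and Y. Vargas,
\emph{Hopf algebras of parking functions and decorated planar trees},
Adv. in Appl. Math. {\bf 143} (2023), 102436.

\bibitem{DHT} G. Duchamp, F. Hivert and J.-Y. Thibon,
\emph{Noncommutative symmetric functions VI: free quasi-symmetric functions
and related algebras},
Internat. J. Algebra Comput. {\bf 12} (2002), 671--717.

\bibitem{Foi1} L. Foissy,
\emph{Bidendriform bialgebras, trees, and free quasi-symmetric functions},
J. Pure Appl. Algebra {\bf 209} (2007), 439--459.

\bibitem{Foi2} L. Foissy,
\emph{Primitive elements of the Hopf algebra of free quasi-symmetric
functions}, in Combinatorics and Physics, Contemp. Math. {\bf 539} (2011).

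\bibitem{Foi3} L. Foissy,
\emph{Ordered forests and parking functions}, arXiv:1007.1547.

\bibitem{Foi4} L. Foissy,
\emph{Free and cofree Hopf algebras}, arXiv:1010.5402.

\bibitem{Lod1} J.-L. Loday,
\emph{Dialgebras}, in Dialgebras and Related Operads,
Lecture Notes in Math. {\bf 1763} (2001), 7--66.

\bibitem{Lod2} J.-L. Loday,
\emph{Generalized bialgebras and triples of operads},
Ast\'erisque {\bf 320} (2008).

\bibitem{LR} J.-L. Loday and M. Ronco,
\emph{On the structure of cofree Hopf algebras},
J. Reine Angew. Math. {\bf 592} (2006), 123--155.

\bibitem{MR} C. Malvenuto and C. Reutenauer,
\emph{Duality between quasi-symmetric functions and the Solomon descent
algebra}, J. Algebra {\bf 177} (1995), 967--982.

\bibitem{Ml1} H. Mlodecki,
\emph{Basis of totally primitive elements of WQSym}, arXiv:2104.07369.

\bibitem{Ml2} H. Mlodecki,
\emph{Decompositions of packed words and self duality of Word Quasisymmetric
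Functions}, arXiv:2205.13949.

\bibitem{NTlev} J.-C. Novelli and J.-Y. Thibon,
\emph{Free quasi-symmetric functions of arbitrary level},
arXiv:math/0405597.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon,
\emph{Hopf algebras and dendriform structures arising from parking
functions}, Fund. Math. {\bf 193} (2007), 189--241; arXiv:math/0511200.

\bibitem{Var} Y. Vargas, Ph.D. thesis, as reported in \cite{Ml2}.

\bibitem{Vong} V. Vong,
\emph{On (non-) freeness of some tridendriform algebras},
FPSAC 2016, DMTCS Proc. BC, 1183--1194.

\end{thebibliography}

\end{document}
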